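\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{{\bf Remark}}
\newtheorem{example}{{\bf Example}}

\newcommand{\af}{\mathrm{afrk}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wT}{\widehat{T}}

\title{On the affine rank of simple trades: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple $[t]$-trade consists of two disjoint families of subsets of a finite set such that
each set of at most $t$ points lies in equally many members of the two families.
The number of members of either family is the volume of the trade.
Ghorbani, Kamali, Khosrovshahi and Krotov proved that a simple $[t]$-trade whose volume lies
strictly between $1.5\cdot2^t$ and $2.5\cdot2^t$ and differs from $2^{t+1}$ has affine rank at
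least $t+4$. Their proof uses induction, the structure of low-weight Reed--Muller codewords, and
a computer enumeration. We give a one-page proof that uses none of these.
It shows more: if a simple $[t]$-trade has volume $2^iq>2^t$ with $q$ odd, then its affine rank
is at least $2t+2-i$. The non-existence of simple trades of Type\,(B) follows.

\medskip
\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05B05, 05B15, 94D10
\end{abstract}

\section{Introduction}

Let $V$ be a set of $v$ points and let $t$ be a positive integer.
Two disjoint collections $T_+$, $T_-$ of subsets of $V$, called \emph{blocks}, form a
\emph{$[t]$-trade} if each set of at most $t$ points lies in as many blocks of $T_+$ as of $T_-$.
The number $|T_+|=|T_-|$ is the \emph{volume} of the trade, and the trade is \emph{simple} if no
block is repeated. When all blocks have the same size, one recovers the $t$-trades of design
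theory, which describe how two $t$-designs with equal parameters can differ.

The least positive volume of a trade is $2^t$, by results of Frankl and Pach \cite{FP} and
Hwang \cite{Hwang}. Trades of volume $2^{t+1}-2^i$, $0\le i\le t$, were constructed by Gray and
Ramsay \cite{GR}, and Krotov \cite{Kro} showed that simple trades have no other positive volumes
below $2^{t+1}$. His argument regards the set of blocks as a codeword of a Reed--Muller code.
The codewords that correspond to volumes strictly between $2^t$ and $2^{t+1}$ had been sorted by
Kasami and Tokura \cite{KT} into two affine types, (A) and (B), and it was asked in \cite{Kro}
whether the second type ever comes from a trade.

Ghorbani, Kamali, Khosrovshahi and Krotov \cite{GKKK} showed that it does not.
Their main theorem states that a simple $[t]$-trade $T$ with
$1.5\cdot2^t<\vol(T)<2.5\cdot2^t$ and $\vol(T)\ne2^{t+1}$ has affine rank at least $t+4$.
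It is also the key to their determination of the volumes of simple trades below $2.5\cdot2^t$.
The proof in \cite[Section~4]{GKKK}, the only one we know of, is an induction on $t$ with a case
analysis of the numbers of blocks through a point. It draws on \cite{KT} and on the
classification of binary quadratic forms, and its base case $t=3$ depends on a computer
enumeration of $[2]$-trades on five points.

In this note we derive the theorem directly from the definition of a trade.
The Fourier coefficients of a $[t]$-trade are multiples of $2^{t+1}$.
After division by $2^{t+1}$, they are integers with an even sum, so the sum of their squares is
even as well. By Parseval's identity, this says that $2^{2t+2}$ divides $2^d\,\vol(T)$, where $d$
is the affine rank and $\vol(T)>2^t$. The theorem of \cite{GKKK} is contained in the case
$d\le t+3$.

The tools are standard in the theory of Boolean functions.
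Lemma~\ref{l:div} is the counterpart for trades of the divisibility of Walsh coefficients of
correlation-immune functions, due to Sarkar and Maitra \cite{SM}, and of the granularity of the
Fourier coefficients of low-degree functions \cite[Exercise~1.11]{OD}.
Combining such divisibility with Parseval's identity is a familiar device; see, e.g., \cite{SM}
and \cite[Section~6.1]{TXZ}. The passage to a set of $d$ coordinates in Lemma~\ref{l:sums}
corresponds to a projection step in \cite{GKKK}.
Our contribution is the application of these tools to the volume of a trade, which gives
Theorem~\ref{t:div}. No result of the cited papers is used in our proofs.

Section~\ref{s:def} fixes the notation, and Section~\ref{s:prel} contains the two lemmas.
In Section~\ref{s:rank} we prove the bound on the affine rank, deduce that trades of Type\,(B)
do not exist, and show that the bound is attained.

\section{Definitions}\label{s:def}

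\subsection{$[t]$-trades}

We take $V=\{1,\ldots,v\}$. For a $[t]$-trade $T=(T_+,T_-)$ and $X\subseteq V$, let $\tau_X$ be
the multiplicity of $X$ in $T_+$ minus its multiplicity in $T_-$. The trade condition reads
\begin{equation}\label{eq:def}
\sum_{X\supseteq S}\tau_X=0\qquad\text{whenever }S\subseteq V,\ |S|\le t.
\end{equation}
If $T$ is simple, then $\tau_X=\pm1$ on its $2\,\vol(T)$ blocks and $\tau_X=0$ elsewhere, so that
\begin{equation}\label{eq:vol}
\sum_{X\subseteq V}\tau_X^2=2\,\vol(T).
\end{equation}

\subsection{Affine rank and Fourier coefficients}

Identifying subsets of $V$ with binary $v$-tuples makes $2^V$ a vector space over
$\mathrm{GF}(2)$, whose addition $\oplus$ is the symmetric difference.
The \emph{affine rank} $\af(T)$ of a nonempty simple trade $T$ is the dimension of the smallest
affine subspace of $2^V$ containing all blocks of $T$.
The \emph{Fourier coefficients} of $T$ are the integers
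$$
\wT(U):=\sum_{X\subseteq V}(-1)^{|U\cap X|}\,\tau_X,\qquad U\subseteq V.
$$

\section{Preliminary lemmas}\label{s:prel}

The first lemma is the only place where we need the trade condition.

\begin{lem}\label{l:div}
All Fourier coefficients of a $[t]$-trade are divisible by $2^{t+1}$.
\end{lem}
\begin{proof}
By the binomial theorem,
$(-1)^{|U\cap X|}=(1-2)^{|U\cap X|}=\sum_{S\subseteq U\cap X}(-2)^{|S|}$. Hence
$$
\wT(U)=\sum_{S\subseteq U}(-2)^{|S|}\sum_{X\supseteq S}\tau_X.
$$
The terms with $|S|\le t$ vanish by \eqref{eq:def}, and the others are multiples of $2^{t+1}$.
\end{proof}

The second lemma consists of Fourier inversion and Parseval's identity on a suitable set of
coordinates.

\begin{lem}\label{l:sums}
For a nonempty simple $[t]$-trade $T$ of affine rank $d$, there is a set $I\subseteq V$ such that
$$
\sum_{U\subseteq I}\wT(U)=2^d\sum_{X:\,X\cap I=\emptyset}\tau_X
\qquad\text{and}\qquad
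\sum_{U\subseteq I}\wT(U)^2=2^{d+1}\,\vol(T).
$$
\end{lem}
\begin{proof}
The blocks lie in a coset of a $d$-dimensional linear subspace $L$ of $2^V$.
Write a basis of $L$ as the rows of a $d\times v$ matrix, and let $I$ index $d$ linearly
independent columns. Then every nonempty member of $L$ meets $I$. For any $Z\subseteq V$,
\begin{equation}\label{eq:orth}
\sum_{U\subseteq I}(-1)^{|U\cap Z|}
=\prod_{j\in I}\left(1+(-1)^{|\{j\}\cap Z|}\right)
=\begin{cases}2^d&\text{if }Z\cap I=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This gives the first identity. For the second, sum
$$
\wT(U)^2=\sum_{X,Y}(-1)^{|U\cap(X\oplus Y)|}\,\tau_X\tau_Y
$$
over $U\subseteq I$. If $X$ and $Y$ are distinct blocks, then $X\oplus Y$ is a nonempty member of
$L$, so this pair contributes $0$ by \eqref{eq:orth}.
What remains is $2^d\sum_X\tau_X^2$, which equals $2^{d+1}\,\vol(T)$ by \eqref{eq:vol}.
\end{proof}

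\section[Volume and affine rank]{Volume and affine rank of simple $[t]$-trades}\label{s:rank}

We now compare the parities of the two sums in Lemma~\ref{l:sums}.

\begin{thm}\label{t:div}
Let $T$ be a simple $[t]$-trade with $\vol(T)>2^t$, and write $\vol(T)=2^iq$ with $q$ odd. Then
$$\af(T)\ge 2t+2-i.$$
\end{thm}
\begin{proof}
Put $d=\af(T)$. Since $T$ has more than $2^{t+1}$ blocks, $d\ge t+2$.
By Lemma~\ref{l:div}, the numbers $a_U:=\wT(U)/2^{t+1}$ are integers, and
Lemma~\ref{l:sums} gives
$$
\sum_{U\subseteq I}a_U=2^{d-t-1}\sum_{X:\,X\cap I=\emptyset}\tau_X,
\qquad\quad
\sum_{U\subseteq I}a_U^2=2^{d-2t-1+i}\,q.
$$
The first sum is even because $d\ge t+2$. As $a_U^2\equiv a_U\pmod 2$, the second sum is an even
integer too. Since $q$ is odd, this forces $d-2t-1+i\ge1$.
\end{proof}

The main theorem of \cite{GKKK} is a special case.

\begin{thm}[\cite{GKKK}]\label{t:main}
Every simple $[t]$-trade $T$ with $1.5\cdot2^t<\vol(T)<2.5\cdot2^t$ and $\vol(T)\ne2^{t+1}$
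satisfies $\af(T)\ge t+4$.
\end{thm}
\begin{proof}
The only multiple of $2^{t-1}$ strictly between $3\cdot2^{t-1}$ and $5\cdot2^{t-1}$ is $2^{t+1}$.
So Theorem~\ref{t:div} applies with $i\le t-2$.
\end{proof}

We turn to the question of \cite{Kro}. Put $m=v-t-1$. A simple $[t]$-trade is of
\emph{Type}\,(B) if some invertible affine transformation of $2^V$ maps its set of blocks onto the
set of ones of a Boolean function
\begin{equation}\label{eq:B}
y_1\cdots y_{m-2}\,
\big(y_{m-1}y_m\oplus y_{m+1}y_{m+2}\oplus\cdots\oplus y_{m+2\nu-3}\,y_{m+2\nu-2}\big),
\end{equation}
where $m\ge2$, $\nu\ge3$ and $m+2\nu-2\le v$.

\begin{cor}[\cite{GKKK}]\label{c:B}
No simple $[t]$-trade is of Type\,{\rm(B)}.
\end{cor}
\begin{proof}
Suppose that $T$ is of Type\,(B). The ones of \eqref{eq:B} lie in the affine subspace $A$ given by
$y_1=\cdots=y_{m-2}=1$, which has dimension $t+3$. Hence $\af(T)\le t+3$.
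On $A$, the function \eqref{eq:B} is a sum $f$ of $\nu$ products of disjoint pairs of variables.
The average of $(-1)^{yz}$ over $y,z\in\{0,1\}$ is $1/2$, so the average of $(-1)^f$ over $A$ is
$2^{-\nu}$. Thus $f$ has $2^{t+2}(1-2^{-\nu})$ ones, and $\vol(T)=2^{t+1}(1-2^{-\nu})$.
Since $\nu\ge3$, we get $1.5\cdot2^t<\vol(T)<2^{t+1}$, contrary to Theorem~\ref{t:main}.
\end{proof}

A known construction \cite{GR,Kro} shows that the bounds on the affine rank are attained.

\begin{example}
Let $0\le i\le t-1$, and take $(t+1)$-sets $P$ and $Q$ with $|P\cap Q|=i$.
Set $\tau_X=(-1)^{|X|}$ if $X$ is a subset of $P$ but not of $Q$, set $\tau_X=-(-1)^{|X|}$ if $X$
is a subset of $Q$ but not of $P$, and set $\tau_X=0$ otherwise. Then
$$
\sum_{X\supseteq S}\tau_X
=\sum_{S\subseteq X\subseteq P}(-1)^{|X|}-\sum_{S\subseteq X\subseteq Q}(-1)^{|X|},
$$
and both sums on the right vanish for $|S|\le t$. We obtain a simple $[t]$-trade of volume
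$2^{t+1}-2^i$. Its blocks are subsets of $P\cup Q$, so its affine rank is at most $2t+2-i$.
Therefore equality holds in Theorem~\ref{t:div} and, when $i=t-2$, in Theorem~\ref{t:main}.
\end{example}

\begin{rem}
The volumes of simple $[t]$-trades between $2\cdot2^t$ and $2.5\cdot2^t$ are determined in
\cite[Section~5]{GKKK} from three ingredients: the classification of Reed--Muller codewords by
Kasami, Tokura and Azumi \cite{KTA}, explicit constructions, and Theorem~\ref{t:main}.
The last of these removes the volumes $2^{t+1}+2^i$ with $(t-1)/2\le i\le t-4$, for which the
classification forces affine rank $t+3$. We do not reprove the first two ingredients.
With the above proof of Theorem~\ref{t:main}, however, that determination no longer depends on
the computer enumeration of $[2]$-trades.
\end{rem}

\end{document}
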